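\documentclass[a4paper,12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Tails and general moments of first passage times and related quantities for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a L\'evy process drifting to $+\infty$. We study the time at which $X$ first exceeds a level, the total time it spends below the level, and the last time it is there.
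If these times have a finite exponential moment and $X_1$ is non-lattice, we express their exact tail asymptotics through $\Prob\{X_t\le 0\}$ and prove that the Yaglom limit exists. No regularity of the L\'evy measure is assumed.
Under the sole condition $\E[X_1^-]<\infty$, we find the order of the three tails, which gives criteria for the finiteness of $f$-moments for arbitrary nondecreasing $f$.
Without exponential moments the exact asymptotics can fail: for finite mean, the normalized tail of the passage time can oscillate by a factor $e$, but never by more. If $\E[X_1^-]=\infty$, even its order can be different.

\smallskip\noindent
\emph{Keywords:} first passage time $\cdot$ last exit time $\cdot$ L\'evy process $\cdot$ ratio limit theorem $\cdot$ sojourn time $\cdot$ Yaglom limit

\noindent
2020 Mathematics Subject Classification: Primary: 60G51; Secondary: 60F10
\end{abstract}

\section{Introduction and main results}

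Let $X=(X_t)_{t\ge0}$ be a real-valued L\'evy process with c\`adl\`ag paths and $X_0=0$.
Our standing assumption is that $\Prob\{X_1<0\}>0$ and $X_t\to+\infty$ a.s.
The \emph{first passage time}, the \emph{sojourn time} and the \emph{last exit time} of a level $r\ge0$ are
\[
T_r:=\inf\{t\ge0: X_t>r\},\quad
N_r:=\int_0^\infty \1_{\{X_t\le r\}}\dd t,\quad
\varrho_r:=\sup\{t\ge0:X_t\le r\}.
\]
Put $R:=-\log\inf_{\theta\ge0}\E[e^{-\theta X_1}]\in[0,\infty)$. The infimum is attained at a unique point $\gamma\ge0$, and $\gamma>0$ if and only if $R>0$. Further, let
\[
p(t):=\Prob\{X_t\le0\},\qquad \psi(t):=\frac{p(t)}{t},\qquad \overline\psi(t):=\int_t^\infty\psi(s)\dd s .
\]
Aurzada, Iksanov and Meiners \cite[Theorems 1.2 and 1.3]{AIM} proved that, for $a,r>0$,
\begin{gather}
\E[e^{aT_r}]<\infty \iff \E[e^{aN_r}]<\infty \iff \int_1^\infty e^{at}\psi(t)\dd t<\infty \iff a\le R, \label{eq:AIM1}\\
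\E[e^{a\varrho_r}]<\infty \iff \int_1^\infty e^{at}p(t)\dd t<\infty . \label{eq:AIM2}
\end{gather}
The random walk versions are in \cite{IM}, and power moments are treated in \cite{DM,SW}.
We show that behind \eqref{eq:AIM1} and \eqref{eq:AIM2} there are pointwise relations between the tails and the functions $\psi$ and $p$, and we determine how far these persist when $R=0$.

Such pointwise relations have been known under regularity conditions; see \cite{Ig,EH,Do,BD} for random walks.
The closest result is due to Denisov and Shneer \cite{DS}. They obtain $\Prob\{T_r>t\}\sim C(r)\psi(t)$ \emph{assuming} that $\psi$ is a subexponential or convolution equivalent density and that $\Prob\{X_t\le x\}/p(t)$ converges to an exponential function of $x$. They verify these hypotheses for four classes of processes for which the asymptotics of $p$ can be computed.
Local versions for regularly varying L\'evy measures were recently given in \cite{WX}.
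Similarly, the Yaglom limit was established by Kyprianou and Palmowski \cite{KP} under a domain of attraction or a regular variation condition on the Esscher transform of $X$; see also \cite{Ya}.

Theorems \ref{Thm:exact} and \ref{Thm:Yaglom} remove all these conditions when $R>0$.
Theorem \ref{Thm:e} is the substitute for $R=0$. Theorem \ref{Thm:order} and Corollary \ref{Cor:moments} cover both cases, and Proposition \ref{Prop:sharp} concerns optimality.
The proofs occupy Section \ref{sec:proofs}, Section \ref{sec:examples} contains examples, and two combinatorial lemmas are deferred to the appendix.

We call $X_1$ \emph{lattice} if it is concentrated on a translate of $d\Z$ for some $d>0$. In that case $d$ denotes the largest such number; otherwise we put $d:=0$. Let $I:=\inf_{t\ge0}X_t$. For $Z=T$ or $Z=N$, define
\[
c_Z(r):=\E[e^{RZ_r}]+\gamma\int_0^r e^{\gamma x}\,\E[e^{RZ_{r-x}}]\dd x .
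\]

\begin{Thm}\label{Thm:exact}
Let $R>0$ and let $X_1$ be non-lattice. Then, as $t\to\infty$,
\begin{align}
\Prob\{T_r>t\}&\sim \frac{c_T(r)-e^{\gamma r}}{R}\;\frac{\Prob\{X_t\le0\}}{t}, && r>0, \label{eq:T}\\
\Prob\{N_r>t\}&\sim \frac{c_N(r)}{R}\;\frac{\Prob\{X_t\le0\}}{t}, && r\ge0, \label{eq:N}\\
\Prob\{\varrho_r>t\}&\sim e^{\gamma r}\,\E[e^{-\gamma I}]\;\Prob\{X_t\le0\}, && r\ge0. \label{eq:rho}
\end{align}
The three constants are positive and finite.
\end{Thm}

The constant in \eqref{eq:T} is the one found in \cite{DS}. What is new in \eqref{eq:T} is that the hypotheses of \cite{DS} hold automatically, although the asymptotics of $p$ itself are not available in this generality.

\begin{Thm}\label{Thm:Yaglom}
Let $R>0$, let $X_1$ be non-lattice and let $r>0$. As $t\to\infty$, the law of $r-X_t$ given $T_r>t$ converges weakly to the probability distribution with Laplace transform
\begin{equation}\label{eq:Yaglom}
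\frac{\gamma}{\gamma+\theta}\exp\bigg(-\int_0^\infty\frac{e^{Rt}}{t}\,\E\big[1-e^{-\theta X_t^-}\big]\dd t\bigg),\qquad\theta\ge0 .
\end{equation}
\end{Thm}

It is natural to expect that $\Prob\{T_r>t\}/\psi(t)$ also converges when $R=0$. This is false, but the failure is limited.

\begin{Thm}\label{Thm:e}
Let $R=0$ and $\E[X_1^-]<\infty$. Put $\kappa:=e$ if $\E[X_1]<\infty$, and $\kappa:=4$ if $\E[X_1]=\infty$. Then, for every $r>0$,
\begin{equation}\label{eq:e}
\E[T_r]\le\liminf_{t\to\infty}\frac{\Prob\{T_r>t\}}{\psi(t)}\le\limsup_{t\to\infty}\frac{\Prob\{T_r>t\}}{\psi(t)}\le\kappa\,\E[T_r]<\infty .
\end{equation}
\end{Thm}

The next two results include lattice and compound Poisson processes. We write $f\asymp g$ if $f/g$ stays between two positive constants for large $t$.

\begin{Thm}\label{Thm:order}
Let $\E[X_1^-]<\infty$. Then, for $r>0$,
\[
\Prob\{T_r>t\}\asymp\psi(t),\qquad
\Prob\{N_r>t\}\asymp\overline\psi(t),\qquad
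\Prob\{\varrho_r>t\}\asymp p(t)+\overline\psi(t).
\]
The last two relations also hold for $r=0$.
\end{Thm}

\begin{Cor}\label{Cor:moments}
Let $\E[X_1^-]<\infty$ and $r>0$. For every nondecreasing left-continuous function $f:[0,\infty)\to[0,\infty)$,
\begin{align*}
\E[f(T_r)]<\infty &\iff \int_1^\infty\psi(t)\dd f(t)<\infty,\\
\E[f(N_r)]<\infty &\iff \int_1^\infty f(t)\psi(t)\dd t<\infty,\\
\E[f(\varrho_r)]<\infty &\iff \int_1^\infty p(t)\dd f(t)+\int_1^\infty f(t)\psi(t)\dd t<\infty .
\end{align*}
\end{Cor}

Since $R>0$ implies $\E[X_1^-]<\infty$, the integral tests in \eqref{eq:AIM1} and \eqref{eq:AIM2} are the case $f(t)=e^{at}$.

\begin{Prop}\label{Prop:sharp}
Let $r>0$.
\begin{itemize}
\item[(a)] There is a spectrally negative process with $R=0$ and finite moments of all orders for which the lower limit in \eqref{eq:e} equals $\E[T_r]$ and the upper limit equals $e\,\E[T_r]$.
\item[(b)] There is a process with $X_t\to+\infty$ a.s.\ and $\E[X_1^-]=\infty$ for which $\limsup_{t\to\infty}\Prob\{T_r>t\}/\psi(t)=\infty$. For this process, the first equivalence in Corollary \ref{Cor:moments} fails for some $f$.
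\end{itemize}
\end{Prop}

We do not know whether $4$ can be replaced by $e$ when $\E[X_1]=\infty$. For lattice processes with $R>0$, we record only the order of the tails.

\section{Proofs of the main results}\label{sec:proofs}

Write $F_t(x):=\Prob\{X_t\le x\}$ and $M_t:=\sup_{s\le t}X_s$, and define $N_r$ for all real $r$ by the same formula as above. A prime refers to an independent copy $X'$ of $X$. The letter $C$ stands for constants that may change from line to line. We have
\begin{gather}
\{T_r>t\}\subseteq\{M_t\le r\}\subseteq\{T_r\ge t\},\label{eq:inclT}\\
\Prob\{X_t+I'<r\}\le\Prob\{\varrho_r>t\}\le\Prob\{X_t+I'\le r\},\label{eq:inclrho}\\
F_{t+s}(x+y)\ge F_t(x)F_s(y).\label{eq:super}
\end{gather}
As $X$ is not a subordinator, $t\mapsto\Prob\{X_t<0\}$ is positive and lower semicontinuous on $(0,\infty)$. Hence $p$ is bounded away from $0$ on compact subsets of $(0,\infty)$. By \eqref{eq:super}, for each $x$ we have $F_l(x)>0$ for all large $l$.

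Let $\Prob^\gamma$ be the Esscher transform, which has density $e^{-\gamma X_t+Rt}$ on $\mathcal F_t:=\sigma(X_s:s\le t)$. Under $\Prob^\gamma$, $X$ is again a L\'evy process, and $\Prob^\gamma=\Prob$ if $R=0$.
We begin with four lemmas. The first two follow the classical approach to ratio limit theorems \cite{CE,St}.

\begin{Lemma}\label{Lem:tilt}
Let $x\in\R$.
\begin{itemize}
\item[(a)] If $B_t\in\mathcal F_t$ and $\Prob^\gamma(B_t)$ decays exponentially in $t$, then so does $\Prob(B_t\mid X_t\le x)$.
\item[(b)] For $s>0$ and Borel sets $B$, $\lim_{t\to\infty}\Prob\{X_s\in B\mid X_t\le x\}=\Prob^\gamma\{X_s\in B\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The Cram\'er--Chernoff theorem, which needs no moment assumption \cite[Corollary 2.2.19]{DZ}, gives $p(n)=e^{-Rn+o(n)}$. By \eqref{eq:super}, $F_t(x)\ge e^{-Rt-o(t)}$. Since $\Prob(B_t\cap\{X_t\le x\})\le e^{\gamma x-Rt}\Prob^\gamma(B_t)$, (a) follows.

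Given $X_t\le x$, the increments $X_{ks}-X_{(k-1)s}$, $1\le k\le t/s$, are exchangeable. So the probability in (b) is the conditional mean of the fraction of these increments that lie in $B$. By Hoeffding's inequality and (a), this fraction tends to $\Prob^\gamma\{X_s\in B\}$ in conditional probability.
\end{proof}

\begin{Lemma}\label{Lem:ratio}
For $s,x\in\R$, all limit points of $F_{t-s}(x)/p(t)$ as $t\to\infty$ lie between $e^{Rs+\gamma(x-d)}$ and $e^{Rs+\gamma(x+d)}$. Moreover, $F_{t-s}(x)\asymp p(t)$ locally uniformly in $(s,x)$. If $\gamma d=0$, the convergence to $e^{Rs+\gamma x}$ is locally uniform.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the set of $(s,y)\in\R^2$ such that, for all $x\in\R$ and $\eta>0$,
\[
\limsup_{t\to\infty}\frac{F_{t-s}(x-y-\eta)}{F_t(x)}\le e^{Rs-\gamma y}\le\liminf_{t\to\infty}\frac{F_{t-s}(x-y+\eta)}{F_t(x)} .
\]
Multiplying and inverting such ratios shows that $\Sigma$ is a group. Its sections $\Sigma_s:=\{y:(s,y)\in\Sigma\}$ are closed, because $F_t$ is monotone.
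Let $s>0$, let $y$ belong to the support of $X_s$, and let $B=(y-\eta',y+\eta')$ with $0<\eta'\le\eta$. Then
\[
F_{t-s}(x-y-\eta)\le\frac{\Prob\{X_s\in B,\,X_t\le x\}}{\Prob\{X_s\in B\}}\le F_{t-s}(x-y+\eta).
\]
Divide by $F_t(x)$, let $t\to\infty$ using Lemma \ref{Lem:tilt}(b), and let $\eta'\downarrow0$. This gives $(s,y)\in\Sigma$.
So $\Sigma_0$ is a closed group containing all differences of support points of $X_1$. Hence every $\Sigma_s$ contains a translate of $d\Z$ if $d>0$, and equals $\R$ if $d=0$. Choosing $y\in\Sigma_s$ with $-y$ just above or just below $x$ proves the first assertion.

For fixed $K$, $\inf_{s\le K}F_s(y)\ge1/2$ for large $y$. For fixed $y>0$, $\inf_{s\le\delta}F_s(y)\to1$ as $\delta\downarrow0$. Thus \eqref{eq:super} and monotonicity in $x$ reduce the uniformity statements to finitely many points $(s,x)$.
\end{proof}

If $R>0$, the lemma gives $p(t+l)\le e^{-Rl/2}p(t)$ for some $l>0$ and all large $t$. Therefore
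\begin{equation}\label{eq:decay}
p(t+s)\le Ce^{-Rs/2}p(t),\qquad t\ge1,\ s\ge0 .
\end{equation}
The next lemma is the key to the case $R>0$. It improves the trivial bound $p(s)p(t-s)\le p(t)$.

\begin{Lemma}\label{Lem:key}
If $R>0$, then $p(s)p(t-s)\le Cs^{-1/2}p(t)$ for $1\le s\le t/2$.
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem:ratio} and the trivial bound, it suffices to treat integers $s=k$ and $t=n\ge2k$ with $k$ large. Fix $h>0$ with $e^{\gamma(d-h)}<1/2$. For large $k$, Lemma \ref{Lem:ratio} gives $p(k)\le2\Prob\{-h<X_k\le0\}$, so that
\[
p(k)p(n-k)\le2\,\Prob\{-h<X_k\le0\mid X_n\le0\}\,p(n).
\]
Put $\xi_i:=X_i-X_{i-1}$ and $m:=\lfloor n/2\rfloor$. For $i\le m$, call the pair $(\xi_i,\xi_{m+i})$ \emph{active} if $|\xi_i-\xi_{m+i}|>h$. Let $\nu_j$ be the number of active pairs among the first $j$. A non-degenerate infinitely divisible law has unbounded support, so $2\alpha:=\Prob^\gamma\{|\xi_1-\xi_2|>h\}>0$.

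By Lemma \ref{Lem:tilt}(a), $\Prob\{\nu_m<\alpha m\mid X_n\le0\}$ is exponentially small in $n$. Given $X_n\le0$ and $\nu_m$, the variable $\nu_k$ is hypergeometric with mean $k\nu_m/m$ and variance at most $k$. Chebyshev's inequality thus yields
\[
\Prob\{\nu_k<\alpha k/2\mid X_n\le0\}\le C/k .
\]
Now condition on the unordered pairs, and on $\xi_n$ if $n$ is odd. This determines $X_n$ and $\nu_k$, and $X_k$ becomes a constant plus $\sum_{i\le k}\pm|\xi_i-\xi_{m+i}|/2$ with independent fair signs. By Erd\H{o}s's form of the Littlewood--Offord inequality \cite{Er}, a sum with $\nu\ge1$ coefficients exceeding $h/2$ falls into a given interval of length $h$ with probability at most $\binom{\nu}{\lfloor\nu/2\rfloor}2^{-\nu}\le\nu^{-1/2}$. Hence $\Prob\{-h<X_k\le0\mid X_n\le0\}\le Ck^{-1/2}$.
\end{proof}

We use the Wiener--Hopf factorization in the following form \cite[Theorems 45.2 and 45.7]{Sa}: for $q>0$ and $\alpha,\theta\ge0$,
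\begin{equation}\label{eq:WH}
q\int_0^\infty e^{-qt}\,\E\big[e^{-\alpha M_t-\theta(M_t-X_t)}\big]\dd t
=\exp\bigg(\int_0^\infty\frac{e^{-qt}}{t}\,\E\big[e^{-\alpha X_t^+-\theta X_t^-}-1\big]\dd t\bigg).
\end{equation}
Part (a) of the next lemma is known: it is the first step of the stick-breaking representation in \cite{PU}. A discrete relative is used in \cite{VW}.

\begin{Lemma}\label{Lem:identities}
Let $g$ denote a nonnegative Borel function.
\begin{itemize}
\item[(a)] For $t>0$,
\[
t\,\E[g(M_t,X_t)]=\int_0^t\E\big[g\big(M_s+(X'_{t-s})^+,\,X_s+X'_{t-s}\big)\big]\dd s .
\]
\item[(b)] For $r\ge0$,
\[
\E[N_rg(N_r)]=\int_0^\infty\E\big[g\big(v+N'_{r-X_v^+}\big);X_v\le r\big]\dd v .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $\Lambda(q)$ be the integral on the left of \eqref{eq:WH}. Logarithmic differentiation gives
$-\Lambda'(q)=\Lambda(q)\int_0^\infty e^{-qt}\E[e^{-\alpha X_t^+-\theta X_t^-}]\dd t$.
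Inverting in $q$ proves the claim for $g(m,x)=e^{-\alpha m-\theta(m-x)}$, since both sides are continuous in $t$. These functions determine the measures involved.

(b) Dassios \cite{Da} proved that, for $0<s<t$, the quantile $\inf\{x:\int_0^t\1_{\{X_v\le x\}}\dd v>s\}$ has the law of $M_s+\inf_{v\le t-s}X'_v$. Letting $t\to\infty$, we get
\[
\Prob\{N_r>s\}\le\Prob\{M_s+I'\le r\}\le\Prob\{N_r\ge s\},\qquad r\in\R .
\]
With $w_r(q):=\E[e^{-qN_r}]$, it follows that
\[
W_r(q):=\int_0^\infty e^{-qs}\Prob\{M_s+I'\le r\}\dd s=\frac{1-w_r(q)}{q}.
\]
Part (a) gives $-\partial_qW_r(q)=\int_0^\infty e^{-qv}\E[W_{r-X_v^+}(q)]\dd v$, which is the same as
\begin{equation}\label{eq:w}
\E[N_re^{-qN_r}]=\int_0^\infty e^{-qv}\,\E[w_{r-X_v^+}(q)]\dd v-\frac{w_r(q)}{q}.
\end{equation}
The function $Y(v):=\exp(-qv-q\int_v^\infty\1_{\{X_s\le r\}}\dd s)$ decreases from $e^{-qN_r}$ to $0$, with derivative $-q\1_{\{X_v>r\}}Y(v)$. Integrating and using the Markov property, we obtain
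\[
\frac{w_r(q)}{q}=\int_0^\infty e^{-qv}\,\E[w_{r-X_v}(q);X_v>r]\dd v .
\]
For $r\ge0$, substituting this into \eqref{eq:w} proves (b) for $g(x)=e^{-qx}$, and hence in general.
\end{proof}

We mainly need two special cases:
\begin{align}
t\,\Prob\{M_t\le r\}&=\int_0^t\E[F_{t-s}(r-M_s);M_s\le r]\dd s,\label{eq:idM}\\
\E[N_r;N_r>t]&=\int_t^\infty F_v(r)\dd v+\int_0^t\Prob\big\{X_{t-s}\le r,\ N'_{r-X_{t-s}^+}>s\big\}\dd s.\label{eq:idN}
\end{align}
For $r=0$, part (b) is the known fact that $N_0$ is infinitely divisible with L\'evy density $\psi$ and no drift. In particular, $\overline\psi(t)<\infty$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{Thm:exact}]
\emph{Step 1: upper bounds.} This step is also valid in the lattice case. We first note that there is a constant $C_1$ with
\begin{equation}\label{eq:conv}
\int_K^t\psi(s)F_{t-s}(r)\dd s\le C_1K^{-1/2}p(t),\qquad K\ge1,\ t\ge2K.
\end{equation}
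Indeed, by Lemmas \ref{Lem:ratio} and \ref{Lem:key}, the integrand is at most $Cs^{-3/2}p(t)$ for $s\le t/2$, and at most $Ct^{-1}(t-s)^{-1/2}p(t)$ for $s>t/2$.

Let $g(t)$ be either $\Prob\{M_t\le r\}$ or $\Prob\{N_r>t\}$. By \eqref{eq:idM}, \eqref{eq:idN} and \eqref{eq:decay},
\[
tg(t)\le Cp(t)+\int_0^tg(s)F_{t-s}(r)\dd s,\qquad t\ge1 .
\]
Fix $K$ with $C_1K^{-1/2}\le1/2$, and put $B(t):=\sup_{1\le s\le t}g(s)/\psi(s)<\infty$. Splitting the integral at $K$ gives $g(t)/\psi(t)\le C+B(t)/2$ for $t\ge2K$. Hence $B$ is bounded, that is,
\begin{equation}\label{eq:upperTN}
\Prob\{M_t\le r\}+\Prob\{N_r>t\}\le C\psi(t),\qquad t\ge1 .
\end{equation}

Next, choose $h$ with $\Prob\{M_1\le h\}\ge1/2$. For $x\in\R$, let
\[
\sigma:=\inf\{s\ge0:X'_s<\min(r+1-X_t,-x)\}.
\]
This time is finite on $\{X_t+I'\le r,\,I'<-x\}$. By the strong Markov property, $X'_{\lfloor\sigma\rfloor+1}\le X'_\sigma+h$ with conditional probability at least $1/2$. Since $(X_t+X'_k,X'_k)$ has the law of $(X_{t+k},X_k)$, we get
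\begin{equation}\label{eq:tailI}
\Prob\{X_t+I'\le r,\,I'<-x\}\le2\sum_{k\ge1}\Prob\{X_{t+k}\le r+1+h,\,X_k\le h-x\}.
\end{equation}
By \eqref{eq:decay}, the $k$th term is at most $Ce^{-Rk/2}p(t)$. Taking $x<0$ and using \eqref{eq:inclrho}, we find
\begin{equation}\label{eq:upperrho}
\Prob\{\varrho_r>t\}\le Cp(t),\qquad t\ge1 .
\end{equation}

\emph{Step 2: limits.} Now let $d=0$. By \eqref{eq:upperTN} and \eqref{eq:conv}, the range $s>K$ contributes at most $CK^{-1/2}p(t)$ to the integrals over $(0,t)$ in \eqref{eq:idM} and \eqref{eq:idN}. On $s\le K$ we use Lemma \ref{Lem:ratio} and bounded convergence. Letting $t\to\infty$ and then $K\to\infty$ in \eqref{eq:idM}, we obtain
\begin{equation}\label{eq:limM}
\lim_{t\to\infty}\frac{\Prob\{M_t\le r\}}{\psi(t)}=\int_0^\infty e^{Rs}\,\E\big[e^{\gamma(r-M_s)};M_s\le r\big]\dd s .
\end{equation}
The limit is finite by \eqref{eq:upperTN}, and positive for $r>0$. It equals $(c_T(r)-e^{\gamma r})/R$, because $e^{\gamma y}=1+\gamma\int_0^ye^{\gamma x}\dd x$ and $R\int_0^\infty e^{Rs}\Prob\{M_s\le x\}\dd s=\E[e^{RT_x}]-1$. Since $\psi(t+\eta)/\psi(t)\to e^{-R\eta}$, \eqref{eq:inclT} shows that $\Prob\{T_r>t\}\sim\Prob\{M_t\le r\}$. This proves \eqref{eq:T}.

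Turning to \eqref{eq:idN}, we have $\int_t^\infty F_v(r)\dd v\sim e^{\gamma r}p(t)/R$ by Lemma \ref{Lem:ratio} and \eqref{eq:decay}. For fixed $s$, the set $\{x\in[0,r]:N'_{r-x}>s\}$ is either empty or an interval containing $0$. Conditioning on it and applying Lemma \ref{Lem:ratio}, we see that the last integrand in \eqref{eq:idN}, divided by $p(t)$, tends to
\[
e^{Rs}\Big(\Prob\{N_r>s\}+\gamma\int_0^re^{\gamma x}\,\Prob\{N_{r-x}>s\}\dd x\Big).
\]
The integral of this over $s>0$ is $(c_N(r)-e^{\gamma r})/R$. Finally,
\[
\E[N_r;N_r>t]-t\,\Prob\{N_r>t\}=\int_t^\infty\Prob\{N_r>s\}\dd s=o(p(t))
\]
by \eqref{eq:upperTN} and \eqref{eq:decay}. This proves \eqref{eq:N}, with a finite constant.

For fixed $x>0$, Lemma \ref{Lem:ratio} gives
\[
\Prob\{X_t+I'\le r,\,I'\ge-x\}/p(t)\to\E[e^{\gamma(r-I)};I\ge-x],
\]
and the same holds with $X_t+I'<r$. By Lemma \ref{Lem:tilt}(b), the upper limit of the right-hand side of \eqref{eq:tailI} divided by $p(t)$ is at most $C\sum_ke^{-Rk/2}\Prob^\gamma\{X_k\le h-x\}$. This tends to $0$ as $x\to\infty$. Now \eqref{eq:rho} follows from \eqref{eq:inclrho}, and its constant is finite by \eqref{eq:upperrho}.
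\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Yaglom}]
By \eqref{eq:inclT} and the preceding proof, we may condition on $M_t\le r$ instead of $T_r>t$. Lemma \ref{Lem:ratio} implies, for $\theta\ge0$,
\[
\frac{\E[e^{\theta X_{t-s}};X_{t-s}\le x]}{p(t)}\to e^{Rs}\,\frac{\gamma}{\gamma+\theta}\,e^{(\gamma+\theta)x}.
\]
Apply Lemma \ref{Lem:identities}(a) to the function $\1_{\{x\le m\le r\}}e^{-\theta(r-x)}$, which is bounded by $\1_{\{m\le r\}}$. With $G(m):=e^{\gamma(r-m)}\1_{\{0\le m\le r\}}$, the argument for \eqref{eq:limM} gives
\[
\frac{\E[e^{-\theta(r-X_t)};M_t\le r]}{\psi(t)}\to\frac{\gamma}{\gamma+\theta}\int_0^\infty e^{Rs}\,\E\big[G(M_s)e^{-\theta(M_s-X_s)}\big]\dd s .
\]
The right-hand side of \eqref{eq:WH} is a function of $\alpha$ times a function of $\theta$. Hence, for $q>0$,
\begin{multline*}
\int_0^\infty e^{-qs}\,\E\big[G(M_s)e^{-\theta(M_s-X_s)}\big]\dd s\\
=\exp\bigg(-\int_0^\infty\frac{e^{-qt}}{t}\,\E\big[1-e^{-\theta X_t^-}\big]\dd t\bigg)\int_0^\infty e^{-qs}\,\E[G(M_s)]\dd s .
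\end{multline*}
All three integrals converge at $q=-R$, by \eqref{eq:limM} and \eqref{eq:AIM1}. By analytic continuation and monotone convergence, the identity holds at $q=-R$. Dividing by \eqref{eq:limM} gives \eqref{eq:Yaglom}, which is continuous at $\theta=0$.
\end{proof}

For $R=0$ we first consider a coarse skeleton of $X$. The role of Lemma \ref{Lem:key} is now taken by the rearrangement arguments in the appendix.

\begin{Lemma}\label{Lem:skeleton}
Under the assumptions of Theorem \ref{Thm:e}, for each $\delta>0$ there is $L\in\N$ such that, for all large $n$,
\[
u_n:=\Prob\{X_L\le0,\dots,X_{nL}\le0\}\le(\kappa+\delta)\,\frac{p(nL)}{n}.
\]
\end{Lemma}

\begin{proof}
Let $0<\varepsilon<1/2$. Put $S_n:=X_{nL}/b$ and $\xi_n:=S_n-S_{n-1}$, where $b:=(1-\varepsilon)L\,\E[X_1]$ if the mean is finite and $b:=L$ otherwise. The variables $X_L^-/L$, $L\in\N$, are uniformly integrable. By the law of large numbers, we can choose $L$ so that
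\begin{equation}\label{eq:L}
\Prob\{\xi_1<1\}\le\varepsilon,\qquad\E[\xi_1^-]\le\varepsilon,\qquad\text{and}\qquad\E[\xi_1^+]<1+3\varepsilon\ \text{ if }\E[X_1]<\infty .
\end{equation}
Let $p_n:=p(nL)$ and $u_0:=1$, and let $0=\tau_0<\tau_1<\cdots$ be the weak descending ladder epochs of $(S_n)$. By duality and Sparre Andersen's formula \cite[Chapter XII]{Fe},
\begin{equation}\label{eq:SA}
u_k=\sum_{m\ge0}\Prob\{\tau_m=k\},\qquad\sum_{n\ge0}u_nz^n=\exp\Big(\sum_{n\ge1}\frac{p_n}{n}z^n\Big).
\end{equation}
Differentiating the second formula gives $nu_n=\sum_{k<n}u_kp_{n-k}=\sum_{m\ge0}\pi_m(n)$, where
\[
\pi_m(n):=\sum_{k<n}\Prob\{\tau_m=k\}p_{n-k}=\Prob\{\tau_m<n,\,S_{\tau_m}\ge S_n\}.
\]
Let $\kappa_m:=1/m!$ if the mean is finite, and $\kappa_m:=(m+1)2^{-m}$ otherwise. Then $\sum_{m\ge0}\kappa_m=\kappa$. We claim that
\begin{equation}\label{eq:pi}
\limsup_{n\to\infty}\pi_m(n)/p_n\le\kappa_m+C_m\varepsilon,
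\end{equation}
where $C_m$ depends only on $m$. This is trivial for $m=0$, so let $m\ge1$.

Put $D:=-S_n$. In the notation of the appendix, exchangeability gives
\[
\pi_m(n)=\E[\Pi_m(\xi_1,\dots,\xi_{n-1};D);S_n\le0].
\]
By Lemma \ref{Lem:cyclic}, we may delete a smallest one of $\xi_1,\dots,\xi_n$ instead of $\xi_n$. We apply Lemma \ref{Lem:rearr} to the remaining $n-1$ increments, and estimate the quantities $\alpha$, $\beta$, $j$ defined there under the law $\Prob(\,\cdot\mid S_n\le0)$.

First, $\alpha\le2\varepsilon$ with probability tending to one, by \eqref{eq:L} and Lemma \ref{Lem:tilt}(a).
Second, $\xi_i\ge-D$ means $S_n-\xi_i\le0$. Therefore
\[
\E[\beta;S_n\le0]\le\frac{n}{n-1}\,\E[1+\xi_1^-;\xi_1\le0]\,p_{n-1}\le\frac{2\varepsilon n}{n-1}\,p_{n-1},
\]
and $p_{n-1}\sim p_n$ by Lemma \ref{Lem:ratio}. These two estimates prove \eqref{eq:pi} when the mean is infinite.

Third, if $j\ge1$, then the deleted increment is also less than $-D$. Thus $(j+1)D\le\sum_{i\le n}\xi_i^-=D+\sum_{i\le n}\xi_i^+$, and so in every case
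\[
jD\le\sum_{i\le n}\xi_i^+ .
\]
Suppose that the mean is finite. The event $\{\sum_{i\le n}\xi_i^+>(1+3\varepsilon)n\}$ is increasing in the increments, whereas $\{S_n\le0\}$ is decreasing. By the Harris inequality, the conditional probability of the former is at most its unconditional probability, which tends to $0$. Since $j\le\alpha n$, we get $j(D+m)\le(1+(3+2m)\varepsilon)n$ with conditional probability tending to one. This proves \eqref{eq:pi} in the remaining case.

It remains to sum over $m$. Suppose that $\eta:=\kappa_m+(C_m+1)\varepsilon<1$, and choose $n_0$ with $\pi_m(n)\le\eta p_n$ for $n>n_0$. Using $u_n\ge u_{n-l}u_l$, we obtain
\[
\sum_{i\ge m}\pi_i(n)=\sum_{k<n}u_k\pi_m(n-k)\le\eta nu_n+\sum_{l=1}^{n_0}u_{n-l}\le(\eta n+C)u_n .
\]
Hence $\limsup_nnu_n/p_n\le(1-\eta)^{-1}\sum_{i<m}(\kappa_i+C_i\varepsilon)$. This is less than $\kappa+\delta$ if we first take $m$ large and then $\varepsilon$ small.
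\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:e}]
Put $u(t):=\Prob\{M_t\le r\}$, so that $\int_0^\infty u(t)\dd t=\E[T_r]$. By \eqref{eq:inclT} and Lemma \ref{Lem:ratio}, it suffices to prove \eqref{eq:e} with $u(t)$ in place of $\Prob\{T_r>t\}$. The lower bound follows from \eqref{eq:idM}, Lemma \ref{Lem:ratio} and Fatou's lemma.

For the upper bound, fix $\delta>0$, take $L$ from Lemma \ref{Lem:skeleton}, and put $b_n:=p(nL)/n$. By \eqref{eq:SA}, $u_n=\sum_{k\ge1}b_n^{*k}/k!$ for $n\ge1$. Since $u_n\le Cb_n$, we have $b^{*2}\le2Cb$, and hence $b^{*k}\le(2C)^{k-1}b$. So there is $\lambda>1$ with
\[
\sum_{k\ge1}\lambda^kb_n^{*k}/k!\le(\kappa+2\delta)b_n\qquad\text{for all large }n .
\]
By Lemma \ref{Lem:ratio}, there is $K>L$ such that $F_t(r)/t\le\lambda b_n/L$ whenever $t>K$ and $|t-nL|<L$. Put
\[
\psi_K(t):=t^{-1}F_t(r)\1_{\{t>K\}},\qquad w:=\sum_{k\ge1}\psi_K^{*k}/k! .
\]
In the integral over $t_1+\dots+t_k=t$ that defines $\psi_K^{*k}(t)$, define integers $n_i$ by $n_1+\dots+n_i=\lceil(t_1+\dots+t_i)/L\rceil$. Then $|t_i-n_iL|<L$, and each tuple $(n_i)$ comes from a set of volume at most $L^{k-1}$. Thus $\psi_K^{*k}(t)\le\lambda^kb^{*k}_{\lceil t/L\rceil}/L$. Consequently, $w\le C\psi$ and $\limsup_{t\to\infty}w(t)/\psi(t)\le\kappa+2\delta$.

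Lemma \ref{Lem:ratio} also gives $\psi(t-s)\le Ce^s\psi(t)$ for $0\le s\le t-1$. Therefore, if $v$ is a finite measure on $[0,\infty)$ with all exponential moments, then
\begin{equation}\label{eq:vw}
v([t,\infty))=o(\psi(t)),\qquad\limsup_{t\to\infty}\frac{(v*w)(t)}{\psi(t)}\le(\kappa+2\delta)\,v([0,\infty)).
\end{equation}

By \eqref{eq:WH} and Frullani's integral, the measure $\mu:=\Prob\{M_t\in\mathrm{d}x\}\dd t$ on $[0,\infty)^2$ has Laplace transform
\[
\exp\Big(\int_0^\infty t^{-1}\big(\E[e^{-qt-\alpha X_t^+}]-e^{-t}\big)\dd t\Big).
\]
Split this integral at $K$. We get $\mu=\nu*\sum_{k\ge0}\mu_K^{*k}/k!$, where $\mu_K:=\1_{\{t>K\}}t^{-1}\Prob\{X_t^+\in\mathrm{d}x\}\dd t$, and $\nu$ is a constant multiple of an infinitely divisible law on $[0,\infty)^2$ with L\'evy measure $\1_{\{t\le K\}}t^{-1}\Prob\{X_t^+\in\mathrm{d}x\}\dd t$.

Let $v:=\nu(\,\cdot\times[0,r])$. This finite measure has all exponential moments, because the L\'evy measure vanishes for $t>K$. Its mass is at most $\E[T_r]$, because $\nu\le\mu$. If a sum of nonnegative terms is at most $r$, then so is each term. Hence
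\[
u(t)\dd t\le v(\mathrm{d}t)+(v*w)(t)\dd t .
\]
Since $u(t)\le\int_{t-1}^tu(s)\dd s$, \eqref{eq:vw} gives $\limsup_{t\to\infty} u(t)/\psi(t)\le(\kappa+2\delta)v([0,\infty))$. In particular $u$ is integrable, so $\E[T_r]<\infty$. As $\delta$ was arbitrary, \eqref{eq:e} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:order} and Corollary \ref{Cor:moments}]
The lower bounds follow from \eqref{eq:inclT}, Lemma \ref{Lem:ratio} and the inequalities
\begin{gather*}
t\,\Prob\{M_t\le r\}\ge\int_0^1\Prob\{M_s\le r\}p(t-s)\dd s,\qquad t\ge1,\\
\Prob\{\varrho_r>t\}\ge\Prob\{N_r>t\}\ge\Prob\{N_0>t\}\ge1-e^{-\overline\psi(t)},\qquad\Prob\{\varrho_r>t\}\ge F_t(-1).
\end{gather*}
If $R>0$, the upper bounds are \eqref{eq:upperTN} and \eqref{eq:upperrho}, because $\psi(t)\le C\overline\psi(t)$.

Let $R=0$. The bound for $T_r$ is contained in Theorem \ref{Thm:e}; we keep the notation of its proof. Splitting the L\'evy density of $N_0$ at $K$ shows that the law of $N_0$ is at most $v_0+v_0*w$, where $v_0$ is a probability measure with all exponential moments. By \eqref{eq:vw}, $\Prob\{N_0>t\}\le C\overline\psi(t)$. The Markov property at time $l$ gives $\Prob\{N_0>t\}\ge F_l(-r)\Prob\{N_r>t\}$, and $F_l(-r)>0$ for large $l$. This settles $N_r$.

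Finally, choose $l$ with $\Prob\{\sup_{l\le s\le l+L}X_s\le-r-1\}>0$. The strong Markov property at $\inf\{s\ge t:X_s<r+1\}$ yields, with $n:=\lceil t/L\rceil$,
\[
\Prob\{\varrho_r>t\}\le C\,\Prob\{S_k\le0\text{ for some }k\ge n\}\le C\sum_{k\ge n}\Prob\{S_k\le0<S_{k+1}\}.
\]
If $S_k\le0$, then some cyclic shift of $\xi_1,\dots,\xi_k$ has only nonpositive partial sums. Hence $\Prob\{S_k\le0<S_{k+1}\}\le k(u_k-u_{k+1})$. The last sum is thus at most $nu_n+\sum_{k>n}u_k$, which is $O(p(t)+\overline\psi(t))$ by Lemmas \ref{Lem:skeleton} and \ref{Lem:ratio}.

The corollary follows from $\E[f(Z)]=f(0)+\int_{[0,\infty)}\Prob\{Z>t\}\dd f(t)$ and Fubini's theorem.
\end{proof}

\section{Particular cases and examples}\label{sec:examples}

We first construct the two processes of Proposition \ref{Prop:sharp}.

\begin{proof}[Proof of Proposition \ref{Prop:sharp}]
(a) Put $X^{(1)}_t:=t$ and $X^{(j)}:=X^{(j-1)}-x_jP^{(j)}$ for $j\ge2$. Here the $P^{(j)}$ are independent Poisson processes with rates $\lambda_j:=x_j^{-j}$, and the $x_j\ge j^2$ will be chosen recursively. The limit $X$ has finite moments of all orders, mean at least $2/3$, and $R=0$.

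Fix $j$ and $\theta\in(j-1,j)$. Write $A:=X^{(j-1)}$, $m:=\E[A_1]$, $x:=x_j$, $\lambda:=\lambda_j$ and $t:=\theta x/m$, and let $x\to\infty$. Since $A$ has bounded jumps, the event $E_\eta:=\{\sup_{s\le t}|A_s-ms|\le\eta x\}$ fails with probability exponentially small in $x$, for each $\eta>0$. As $\lambda t\to0$,
\begin{equation}\label{eq:ex1}
\Prob\{X^{(j)}_t\le0\}\sim\Prob\{P_t^{(j)}\ge j\}\sim(\lambda t)^j/j! .
\end{equation}
Let $T^A_r$ be the passage time of $A$; by Wald's identity, $\E[T_r^A]=r/m$. Let $\eta<j-\theta$ and $K>0$. Suppose that $E_\eta$ occurs and that $P^{(j)}$ has exactly $j$ jumps in $[0,t]$, at times $s_1<\dots<s_j$ with
\[
s_1<T_r^A\wedge K,\qquad K<s_i<(i-1-\eta)x/m\quad\text{for }2\le i\le j .
\]
Then $X^{(j)}\le0$ on $[s_1,t]$, so the passage time $T_r^{(j)}$ of $X^{(j)}$ exceeds $t$. The set $\{0<y_1<\dots<y_{j-1}:y_i<i\text{ for all }i\}$ has volume $j^{j-2}/(j-1)!$, by the classical count of parking functions. Since $\eta$ can be taken small and $K$ large,
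\begin{equation}\label{eq:ex2}
\begin{split}
\Prob\{T_r^{(j)}>t\}&\ge(1-o(1))\,\frac rm\,\lambda^j\Big(\frac xm\Big)^{j-1}\frac{j^{j-2}}{(j-1)!}\\
&=(1-o(1))\,\frac rm\Big(\frac j\theta\Big)^{j-1}\frac{\Prob\{X_t^{(j)}\le0\}}{t}.
\end{split}
\end{equation}

Let $t_j$ and $t_j'$ correspond to $\theta_j:=j-1+1/j$ and $\theta_j':=j-1/j$. Choose $x_j$ so large that \eqref{eq:ex1} and \eqref{eq:ex2} hold at these two times with relative error at most $1/j$. Choose the later $x_k$ so large that $t_j'\sum_{k>j}\lambda_k$ is at most $1/j$ times each of the two probabilities in \eqref{eq:ex1}. This imposes finitely many conditions on each $x_k$.

We have $X\le X^{(j)}$ and $r/m\to r/\E[X_1]=\E[T_r]$. Moreover, $(j/\theta_j)^{j-1}$ and $(\theta_j'/\theta_j)^{j-1}$ both tend to $e$. Therefore
\[
\Prob\{T_r>t_j\}\ge(e-o(1))\,\E[T_r]\,\psi(t_j),\qquad\psi(t_j')\sim e\,\psi(t_j).
\]
By Theorem \ref{Thm:e}, also $\Prob\{T_r>t_j'\}\le\Prob\{T_r>t_j\}\le(1+o(1))\E[T_r]\psi(t_j')$. This proves (a).

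(b) Let $X$ be compound Poisson. Its jumps of \emph{type} $j\ge1$ have size $-x_j$ at rate $\beta_j$, and size $y_j\ge x_j$ at rate $\alpha_j:=2^j\beta_j$. We require $\alpha_j+\beta_j\le2^{-j}$ and $x_j\ge1/\beta_j$, so that the total rate is at most $1$ and $\E[X_1^-]=\infty$.

By Erickson's test \cite{Eri}, a random walk whose step $\xi$ has $\E|\xi|=\infty$ drifts to $+\infty$ if $\int_{(0,\infty)}x\,\E[\xi^+\wedge x]^{-1}\Prob\{-\xi\in\mathrm{d}x\}<\infty$. For the jumps of $X$, this integral is at most $\sum_j\beta_j/\alpha_j=1$. So $X_t\to+\infty$ a.s.

Put $t_j:=j/\beta_j$ and $\varepsilon_j:=e^{-\alpha_jt_j}$. Let $A$ be the sum of the jumps of types less than $j$, and let $B$ be $A$ plus the negative jumps of type $j$. Choose successively $x_j$, $y_j$ and the later rates so that
\[
\Prob\Big\{\sup_{s\le t_j}A_s>x_j\Big\}\le\frac{\beta_j}4,\qquad\Prob\{B_{t_j}\le-y_j\}\le\varepsilon_j,\qquad t_j\sum_{k>j}(\alpha_k+\beta_k)\le\varepsilon_j .
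\]
If $X_{t_j}\le0$, then by time $t_j$ there is no positive jump of type $j$, or there is a jump of higher type, or $B_{t_j}\le-y_j$. Hence $p(t_j)\le3\varepsilon_j$.

With probability at least $\beta_j-\beta_j/4$, the first jump of $B$ is of type $j$ and $\sup_{s\le t_j}A_s\le x_j$. In that case $B\le0$ on $[0,t_j]$. Independently, $X=B$ on $[0,t_j]$ with probability at least $\varepsilon_j/2$. Thus
\[
\Prob\{T_r>t_j\}\ge\tfrac38\beta_j\varepsilon_j\ge\tfrac j8\,\psi(t_j).
\]
Finally, let $f$ be the step function with a jump of size $1/\Prob\{T_r>t_{k^2}\}$ at $t_{k^2}$ for each $k\in\N$. Then $\int_1^\infty\psi\dd f<\infty$, but $\E[f(T_r)]=\infty$.
\end{proof}

\begin{Exa}[Spectrally negative processes]
Let $X$ be spectrally negative and non-lattice with $R>0$. By \cite[Example 3.1 and Lemma A.1]{AIM}, $\E[e^{RT_r}]=e^{\gamma r}$, $\E[e^{-\gamma I}]=\gamma\E[X_1]/R$ and $\E[e^{RN_r}]=e^{\gamma r}\gamma\E[X_1]/R$. The constants in \eqref{eq:T}, \eqref{eq:N} and \eqref{eq:rho} are therefore
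\[
\frac{\gamma r}{R}\,e^{\gamma r},\qquad\frac{\gamma\E[X_1]}{R^2}(1+\gamma r)\,e^{\gamma r},\qquad\frac{\gamma\E[X_1]}{R}\,e^{\gamma r}.
\]
For standard Brownian motion with drift $\mu>0$, we have $\gamma=\mu$, $R=\mu^2/2$ and $p(t)\sim e^{-Rt}/(\mu\sqrt{2\pi t})$. Then \eqref{eq:T} is the tail of the inverse Gaussian law, and \eqref{eq:Yaglom} equals $(\mu/(\mu+\theta))^2$.
\end{Exa}

\begin{Exa}[Moments at the critical exponent]
Let $R>0$. The Kolmogorov--Rogozin inequality gives $\sup_x\Prob^\gamma\{x<X_t\le x+1\}\le Ct^{-1/2}$. Hence $e^{Rt}p(t)=\E^\gamma[e^{\gamma X_t};X_t\le0]\le Ct^{-1/2}$, and Corollary \ref{Cor:moments} yields
\[
\E[T_r^\beta e^{RT_r}]+\E[N_r^\beta e^{RN_r}]<\infty\qquad\text{for all }0\le\beta<1/2 .
\]
So there is always a power to spare at the endpoint $a=R$ of \eqref{eq:AIM1}. Brownian motion with drift shows that $\beta=1/2$ cannot be included.
\end{Exa}

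\appendix
\section{Auxiliary results}

Arrange given real numbers $x_1,\dots,x_n$ in uniformly random order, treating equal values as distinct objects. Let $s_0=0,s_1,\dots,s_n$ be the partial sums. Put $\tau_0:=0$ and $\tau_l:=\inf\{k>\tau_{l-1}:s_k\le s_{\tau_{l-1}}\}$, with $\inf\varnothing=\infty$. If $\tau_l\le n$, the entries in positions $\tau_{l-1}+1,\dots,\tau_l$ form the $l$th \emph{ladder segment}. Its last entry, which is nonpositive, is the $l$th \emph{ladder step}, and its \emph{height} is $h_l:=s_{\tau_{l-1}}-s_{\tau_l}\ge0$. For $D\ge0$, let
\[
\Pi_m(x_1,\dots,x_n;D):=\Prob\{\tau_m\le n,\ h_1+\dots+h_m\le D\}.
\]
The first lemma is a variant of the cyclic permutation argument of fluctuation theory \cite[Chapter XII]{Fe}.

\begin{Lemma}\label{Lem:cyclic}
If $x_1+\dots+x_n=-D\le0$, then $\Pi_m((x_k)_{k\ne i};D)$ does not depend on $i$.
\end{Lemma}

\begin{proof}
Extend the arrangement periodically, so that $s_{k+n}=s_k-D$ for $k\in\Z$. Let $G$ be the number of $k\in\{0,\dots,n-1\}$ such that $s_k\le s_l$ for all integers $l<k$. Then $G$ is invariant under cyclic shifts. So its law, given that $x_i$ comes last, does not depend on $i$.

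Since $\inf_{l<0}s_l=D+\min_{0\le l<n}s_l$, $G$ counts the ladder epochs $\tau_l<n$ at which the partial sum is within $D$ of this minimum. Thus $G>m$ if and only if the first $n-1$ entries contain at least $m$ ladder segments and the last $m$ of them have total height at most $D$. Listing these ladder segments in the opposite order is a bijection of arrangements. Hence
$\Prob\{G>m\mid x_i\text{ comes last}\}=\Pi_m((x_k)_{k\ne i};D)$.
\end{proof}

\begin{Lemma}\label{Lem:rearr}
Let $1\le m\le n$ and $D\ge0$. Put
\[
\alpha:=\frac{\#\{i:x_i<1\}}{n},\qquad\beta:=\frac1n\sum_{i:\,-D\le x_i\le0}(1+|x_i|),\qquad j:=\#\{i:x_i<-D\}.
\]
Then
\[
\Pi_m(x_1,\dots,x_n;D)\le m(2\alpha+\beta)+\min\bigg\{\frac{j^m(D+m)^m}{m!\;n(n-1)\cdots(n-m+1)},\ \frac{m+1}{2^m}\bigg\}.
\]
\end{Lemma}

\begin{proof}
Call a ladder step \emph{large} if it is less than $-D$. Let $E$ be the event that $\tau_m\le n$, that $h_1+\dots+h_m\le D$, and that the first $m$ ladder steps are large.

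\emph{First rearrangement.} The last $m$ entries are all at least $1$, except on an event of probability at most $m\alpha$. Consider an arrangement with this property and with $\tau_m\le n$; then $\tau_m\le n-m$. For each $l\le m$, exchange the entries in positions $\tau_l$ and $n-m+l$, and reverse the entries strictly between positions $\tau_{l-1}$ and $\tau_l$. The old arrangement is determined by the new one together with $(\tau_1,\dots,\tau_m)$.

In the new arrangement, let $-y_l$ be the entry in position $n-m+l$. The partial sums started after position $\tau_{l-1}$ are at their running maximum at position $\tau_l-1$, where they equal $y_l-h_l\ge0$. The next entry is at least $1$. Suppose that two tuples lead to the same new arrangement and first differ at index $l$. It follows that their values of $h_l$ differ by at least $1$. So the cubes $\prod_{l\le m}[h_l,h_l+1)$ attached to the preimages of a given arrangement are disjoint.

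For preimages in $E$, these cubes lie in the simplex $\{z\in[0,\infty)^m:\sum_lz_l\le D+m\}$, and the new arrangement ends with $m$ entries less than $-D$. Therefore
\begin{equation}\label{eq:E1}
\Prob(E)\le m\alpha+\frac{j^m}{n(n-1)\cdots(n-m+1)}\cdot\frac{(D+m)^m}{m!}.
\end{equation}
For $m=1$, the cubes lie in $[0,y_1+1)$. Hence the probability that the first ladder step exists and is not large is at most $\alpha+\beta$. Exchanging the first and the $l$th ladder segments gives the same bound for the $l$th ladder step. Thus
\begin{equation}\label{eq:E2}
\Pi_m(x_1,\dots,x_n;D)\le m(\alpha+\beta)+\Prob(E).
\end{equation}

\emph{Second rearrangement.} Call a ladder segment \emph{short} if its ladder step is large and its height is at most $D/2$. We claim that the first segment exists and is short with probability at most $1/2$.

Write such an arrangement as $(\omega,-y,\omega')$, where $-y$ is the first ladder step. The sum of $\omega$ lies in $[y-D/2,y]$. Split $\omega=(\omega_1,\omega_2)$, where $\omega_2$ is the shortest terminal part of $\omega$ with sum at least $y-D/2$. Then $\omega_1$ has sum at most $D/2$. In the arrangement $(\omega_1,-y,\omega',\omega_2)$, the first ladder step is still $-y$, but the first height is at least $y-D/2>D/2$. From this arrangement we can read off $y$, and then $\omega_2$ as the shortest terminal part with sum at least $y-D/2$. So the map is an injection into the complementary event, which proves the claim.

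Given the first $l-1$ ladder segments, the remaining entries are again in uniformly random order. Hence the number of short segments among the first $m$ is stochastically dominated by a binomial variable with parameters $m$ and $1/2$. On $E$, at most one of the first $m$ heights exceeds $D/2$, so at least $m-1$ of these segments are short. Thus $\Prob(E)\le(m+1)2^{-m}$. Together with \eqref{eq:E1} and \eqref{eq:E2}, this proves the lemma.
\end{proof}

\end{document}
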